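# UHF automorphisms and the units of equivariant K-theory: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and Pennig proved that, for a projectively faithful representation $V$ of a finite cyclic group and $D=\operatorname{End}(V)^{\otimes\infty}$, the group $\operatorname{Aut}(D\otimes\mathbb K)$ is the equivariant infinite loop space of positive units of $KU^D$. We give a short proof that works for every finite group. Two manipulations of infinite tensor products identify homotopy classes of maps into $\operatorname{Aut}(D\otimes\mathbb K)$ with the units of a semiring of vector bundles. Elementary arithmetic identifies these with the positive units of its ring completion.

## 1. Introduction

Let $G$ be a finite group and $V\neq0$ a finite-dimensional unitary representation. Put
$$D=\operatorname{End}(V)^{\otimes\infty},\qquad \mathcal H=\ell^2(G)\otimes\ell^2(\mathbb N),\qquad \mathbb K=\mathbb K(\mathcal H),\qquad A=D\otimes\mathbb K .$$
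Give $\operatorname{Aut}(A)$ the point-norm topology and the conjugation action of $G$. Call $V$ *projectively faithful* if $\dim V\ge2$ and no $g\ne1$ acts as a scalar.

Throughout, $X$ is a compact metrizable $G$-space. Let $\operatorname{Vect}_G(X)$ be the semiring of isomorphism classes of complex $G$-vector bundles on $X$, and let $v=[X\times V]$. Put
$$\mathsf S(X)=\operatorname{Vect}_G(X)[v^{-1}],\qquad \mathsf K(X)=K^0_G(X)[v^{-1}].$$
Thus $\mathsf K(X)$ is the ring completion of $\mathsf S(X)$. An element of $\mathsf K(X)$ is *positive* if it comes from $\mathsf S(X)$. The group $\mathsf K(X)^\times_+$ of *positive units* consists of the positive elements that have a positive inverse. For $H\le G$ we have $\mathsf K(G/H)=R(H)[v^{-1}]=K_0^H(D)$, with its usual order.

**Theorem A.** *Let $V$ be projectively faithful. Then $\operatorname{Aut}(A)$ is weakly $G$-equivalent to the infinite loop space of a naive $G$-spectrum $aut(A)$. There is a map $aut(A)\to gl_1(KU^D)$ which, for every $H\le G$, is an isomorphism on $\pi_k^H$ for $k>0$ and is the inclusion $K_0^H(D)^\times_+\subset K_0^H(D)^\times$ on $\pi_0^H$. It factors through an equivalence of naive $G$-spectra*
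$$aut(D\otimes\mathbb K)\simeq gl_1(KU^D)_+ .$$

The spectra and the map are those of [BP], and are recalled in §2. We deduce Theorem A from the following statement.

**Theorem B.**

1. *For every $V\ne0$, there is a natural group isomorphism $[X,\operatorname{Aut}(A)]_G\cong\mathsf S(X)^\times$.*
2. *If $V$ is projectively faithful, then $\mathsf S(X)^\times\to\mathsf K(X)^\times_+$ is an isomorphism.*

### Previous results

For the trivial group, Dadarlat and Pennig proved Theorem A and the formula $[X,\operatorname{Aut}(A)]\cong K_0(C(X)\otimes D)^\times_+$, for all strongly self-absorbing $D\neq\mathbb C$ [DP1, DP2]. They use Jiang's nonstable K-theory of $\mathcal Z$-stable algebras. Evans and Pennig [EP] constructed the infinite loop structure on equivariant automorphisms for circle actions. Kamikawa [Ka] recently extended their method to a class of strongly self-absorbing actions of compact groups. The main theorems of [EP] and [Ka] do not include a comparison with a unit spectrum.

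For $G=\mathbb Z/n\mathbb Z$, Theorem A is the main theorem of Bianchi and Pennig [BP, Theorem 1.1 and §5.2]. Theirs is the only proof I know. It has the following steps.

- It adapts from [EP] the contractibility of a stabiliser and the stability of the maps $\beta\mapsto\mathrm{id}\otimes\beta$.
- It identifies the identity component of $\operatorname{Aut}(A)^H$ with $BU(D^H)$, using two fibre bundles and the contractibility of the unitary group of a stable multiplier algebra.
- It computes $\pi_0$ separately, using saturation of the action and cancellation in AF-algebras.
- It computes $K_0(D^H)$ and $\pi_*U(D^H)$, using the stable range for unitary groups.
- It shows by a clutching argument that the comparison map realises these identifications.

### What is new

We compute the functor $[X,\operatorname{Aut}(A)]_G$ directly. This treats $\pi_0$, the higher homotopy groups, stability and the comparison map together. The argument uses no fibration, Kuiper-type theorem, saturation criterion, stable range theorem or theory of strongly self-absorbing algebras. The algebra $D^H$ never appears. The nonstable K-theory is replaced by the arithmetic of Lemma 3, and the contractibility of the stabiliser is proved from one explicit path. No result of [BP] or [EP] is assumed.

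To my knowledge, Theorem B for general $G$-spaces and Theorem A for noncyclic groups are also new. A closing remark shows that projective faithfulness is necessary. We do not revisit the application to bundles in [BP].

Several ideas are borrowed. The conjugation estimate in Lemma 1 comes from [DP1, §2.2], and paths of tensor flips are used in [EP]. The swindle in Proposition 2 is a version for families of the one used for $\pi_0$ in [BP]. The character estimate in §4 is classical and appears in [BP] for cyclic groups. Passing from stable equality to equality of large multiples is a familiar device in nonstable K-theory; compare [Bl2].

## 2. Definitions and standard facts

Fix an invariant unit vector $\xi\in\mathcal H$. Let $e$ be the projection onto $\mathbb C\xi$, and put $q=1\otimes e\in A$.

### The spectra

We follow [DP2, BP]. Let $\mathcal S=C_0(\mathbb R)$, graded by parity, with its standard comultiplication $\Delta$. Let $\mathcal C_m=C_0(\mathbb R^m,\mathbb C\ell_m)$. The group $G$ acts trivially on both. Tensor products and homomorphisms of graded algebras are understood to be graded.

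The Bott map $b_m:\mathcal S\to\mathcal C_m$ is $b_m(f)(w)=f(w)$, defined by functional calculus on $w\in\mathbb R^m\subset\mathbb C\ell_m$. It is $\Sigma_m$-invariant, and $(b_m\otimes b_n)\Delta=b_{m+n}$.

The symmetric ring spectrum $KU^D$ has spaces $KU^D_m=\hom(\mathcal S,\mathbb C\ell_m\otimes A^{\otimes m})$. Its product is $(\varphi,\psi)\mapsto(\varphi\otimes\psi)\Delta$, and its unit maps are adjoint to $b_m\otimes q^{\otimes m}$.

Let $\mathcal I$ be the category of the sets $\mathbf m=\{1,\dots,m\}$, $m\geq 0$, and injections. There are two commutative $\mathcal I$-monoids in $G$-spaces:
$$\mathcal G(\mathbf m)=\operatorname{Aut}(A^{\otimes m}),\qquad Y(\mathbf m)=\Omega^mKU^D_m=\hom(\mathcal S,\mathcal C_m\otimes A^{\otimes m}).$$
The product on $\mathcal G$ is $\otimes$. An injection $\mathbf m\to\mathbf n$ acts by multiplying with $\mathrm{id}^{\otimes(n-m)}$, respectively $b_{n-m}\otimes q^{\otimes(n-m)}$, and then permuting factors. The two properties of $b_m$ show that
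$$\theta:\mathcal G\to Y,\qquad\theta(\beta)=b_m\otimes\beta(q^{\otimes m}),$$
is a map of commutative $\mathcal I$-monoids.

Taking fixed points turns $G$-spaces into $\mathcal O_G$-spaces, that is, contravariant functors on the orbit category. Bott periodicity gives $\pi_0^HKU^D=K_0^H(D)$; we rederive this in §5. Let $Y_+\subset Y^\times\subset Y$ consist, at $G/H$, of the path components representing positive units and units, respectively. With $\mathbb E$ the infinite loop space machine of (M) below, the definitions are
$$aut(A)=\mathbb E\mathcal G,\qquad gl_1(KU^D)=\mathbb EY^\times,\qquad gl_1(KU^D)_+=\mathbb EY_+ .$$

### The facts we quote

**(P) Projections** [Bl1, §§4–5]. Homotopic projections are Murray–von Neumann equivalent. In a stable $C^*$-algebra, equivalent projections are conjugate by a unitary that is connected to $1$ in the unitisation. The monoid of equivalence classes of projections commutes with inductive limits, and so does $K_0$.

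**(V) Vector bundles** [Se1, §2]. Every $G$-vector bundle on $X$ is a summand of $X\times W$ for a finite-dimensional representation $W$. If $T$ is compact with trivial action, then $K_G^0(G/H\times T)=R(H)\otimes K^0(T)$.

**(K) Non-equivariant Bott periodicity** [Tr; HG, Lecture 1]. Let $B$ be a separable, stable, trivially graded $C^*$-algebra, and let $m\ge1$. There is a natural group isomorphism
$$K_0(B)\cong\pi_0\hom(\mathcal S,\mathcal C_m\otimes B)$$
that sends the class of a projection $r$ to $[b_m\otimes r]$. Addition on the right is the sum of representatives with orthogonal ranges.

The sources state (K) with an extra tensor factor, the compact operators on the graded space $\ell^2\oplus\ell^2$. Conjugation by $\operatorname{diag}(1,\varepsilon)$, for a Clifford generator $\varepsilon$, makes that factor trivially graded and fixes the upper left corner. Since $B$ is stable, the corner inclusion is then a homotopy equivalence. This gives the form above.

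**(M) The machine.** Let $Z$ be a commutative $\mathcal I$-monoid in $\mathcal O_G$-spaces, with value $Z^H$ at $G/H$. One forms its special $\Gamma$-space, whose underlying space is $\operatorname{hocolim}_{\mathcal I}Z$ [Sc; Li, Construction 12.1]. One then applies Elmendorf's functor [El] and, after cofibrant replacement, Segal's machine [Se2; MMO, §2]. The result is a connective naive $G$-spectrum $\mathbb EZ$, functorial in $Z$.

By Segal's theorem, if all the monoids $\pi_0\operatorname{hocolim}_{\mathcal I}Z^H$ are groups, then
$$\operatorname{hocolim}_{\mathcal I}Z^H\simeq(\Omega^\infty\mathbb EZ)^H$$
through weak equivalences natural in $Z$ and $G/H$. By Bökstedt's lemma [DGM, Lemma 2.2.2.2], the map $Z^H(\mathbf 1)\to\operatorname{hocolim}_{\mathcal I}Z^H$ is a weak equivalence if every injection with nonempty source acts on $Z^H$ by a weak equivalence.

## 3. Automorphisms are the units of a semiring

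In this section $V\neq0$ is arbitrary.

The infinite tensor product of copies of $\mathcal H$ along $\xi$ contains every irreducible representation infinitely often. It is therefore $G$-isomorphic to $\mathcal H$, with $\xi\otimes\xi\otimes\cdots$ corresponding to $\xi$. So, with $M=\mathbb K(V\otimes\mathcal H)$ and $p=1_V\otimes e$, we may write
$$A=\varinjlim\,(M^{\otimes k},\ a\mapsto a\otimes p),\qquad q=p\otimes p\otimes\cdots .$$
Splitting off the first $k$ factors gives $A=M^{\otimes k}\otimes A$. The $k$-th stage of the limit is $A_k=M^{\otimes k}\otimes q$.

The algebras $C(X,A)^G$ and $C(X,M^{\otimes k})^G$, for $k\ge1$, are stable because of the factor $\ell^2(\mathbb N)$ in $\mathcal H$. Averaging over $G$ shows that the first is the inductive limit of the others.

The space $(V\otimes\mathcal H)^{\otimes k}$ also contains every irreducible infinitely often. By (V), taking ranges identifies the classes of projections in $C(X,M^{\otimes k})^G$ with $\operatorname{Vect}_G(X)$. The connecting maps multiply by $v$. So (P) gives
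$$\{\text{projections in }C(X,A)^G\}/\!\sim\ =\ \mathsf S(X),\qquad K_0(C(X,A)^G)=\mathsf K(X).\tag{1}$$
Explicitly, for projections $r\in C(X,M^{\otimes k})^G$ and $r'\in C(X,A)^G$,
$$[r\otimes q]=[\operatorname{im}r]/v^k,\qquad[q]=1,\qquad[r\otimes r']=[r\otimes q]\,[r'].\tag{2}$$
For the last formula, replace $r'$ by an equivalent projection in a finite stage.

**Lemma 1.**

1. *The shift $\sigma(\beta)=\mathrm{id}_M\otimes\beta$ is $G$-homotopic to the identity map of $\operatorname{Aut}(A)$.*
2. *The stabiliser $\operatorname{Aut}(A,q)=\{\beta:\beta(q)=q\}$ is $G$-contractible.*

*Proof.* Let $F$ be the flip on $(V\otimes\mathcal H)^{\otimes2}$. The unitaries
$$F_t=\tfrac12(1+F)+\tfrac12\exp(i\pi t)(1-F),\qquad0\le t\le1,$$
join $1$ to $F$ and commute with $G$ and with $p\otimes p$. Let $\tau_k^t\in\operatorname{Aut}(A)$ be conjugation by $F_t$ in the factors $k$ and $k+1$. Put
$$\rho_{k-1+t}=\tau_1^1\cdots\tau_{k-1}^1\tau_k^t\qquad(k\ge1,\ 0\le t\le1).$$
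Then $(\rho_s)_{s\ge0}$ is a path of equivariant automorphisms fixing $q$, with $\rho_0=\mathrm{id}$. For $a\in A_l$ and $s\ge l$ we have $\rho_s(a)=\tau_1^1\cdots\tau_l^1(a)=p\otimes a$. By density, $\rho_s(a)\to p\otimes a$ for all $a\in A$.

Define $h_s(\beta)=\rho_s^{-1}\sigma(\beta)\rho_s$ for $s<\infty$, and $h_\infty(\beta)=\beta$. Since $\sigma(\beta)(p\otimes a)=p\otimes\beta(a)$, we have
$$\|h_s(\beta)(a)-\beta_0(a)\|\le\|\rho_s(a)-p\otimes a\|+\|\beta(a)-\beta_0(a)\|+\|p\otimes\beta_0(a)-\rho_s(\beta_0(a))\|.$$
This proves continuity at each point $(\infty,\beta_0)$. So $h$ is a $G$-homotopy from $\sigma$ to the identity, which proves part 1.

The homotopy $h$ preserves $\operatorname{Aut}(A,q)$. Reparametrise it as $(h'_t)_{0\le t\le1}$, running from the identity to $\sigma$. On $\operatorname{Aut}(A,q)$ put $c_{k+t}=\sigma^k\circ h'_t$ for integers $k\ge0$. For $s\ge k$, the automorphism $c_s(\beta)$ has the form $\mathrm{id}_{M^{\otimes k}}\otimes\gamma$ with $\gamma(q)=q$, so it fixes $A_k$ pointwise. Hence $c_s(\beta)(a)\to a$ uniformly in $\beta$, for each $a\in A$. Setting $c_\infty(\beta)=\mathrm{id}_A$ gives a $G$-contraction. ∎

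A $G$-map $\beta:X\to\operatorname{Aut}(A)$ acts pointwise on $C(X,A)^G$. By (P), its action on classes of projections depends only on its $G$-homotopy class. Put $\kappa(\beta)=[\beta(q)]\in\mathsf S(X)$. The next result is Theorem B(1).

**Proposition 2.** *The map $\kappa:[X,\operatorname{Aut}(A)]_G\to\mathsf S(X)^\times$ is a group isomorphism.*

*Proof. Multiplicativity.* Let $r\in C(X,M^{\otimes k})^G$ be a projection. By Lemma 1(1) and formula (2),
$$[\beta(r\otimes q)]=[\sigma^k(\beta)(r\otimes q)]=[r\otimes\beta(q)]=[r\otimes q]\,\kappa(\beta).$$
So $\beta$ acts on $\mathsf S(X)$ as multiplication by $\kappa(\beta)$. Therefore $\kappa(\beta\gamma)=\kappa(\beta)\kappa(\gamma)$. Since $\kappa(\mathrm{id})=1$, the values of $\kappa$ are units.

*Injectivity.* Suppose $\kappa(\beta)=1$. By (P), there is a path of unitaries $u_t$ in the unitisation of $C(X,A)^G$ with $u_0=1$ and $u_1\beta(q)u_1^*=q$. Then $\operatorname{Ad}(u_t)\circ\beta$ is a $G$-homotopy from $\beta$ to a map into $\operatorname{Aut}(A,q)$. Now apply Lemma 1(2).

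*Surjectivity.* We use the Eilenberg swindle $(rr')(rr')\cdots=r(r'r)(r'r)\cdots$.

Represent a given unit and its inverse by projections $r,r'\in C(X,N)^G$, where $N=M^{\otimes k}$. After increasing $k$ we have $\operatorname{im}r\otimes\operatorname{im}r'\cong X\times V^{\otimes2k}$. Thus $r\otimes r'$ and $r'\otimes r$ are both equivalent to $P=p^{\otimes2k}$ in $C(X,N\otimes N)^G$. By (P), there are $G$-maps $\varphi,\psi:X\to\operatorname{Aut}(N\otimes N)$ with
$$\varphi_x(P)=r_x\otimes r'_x,\qquad\psi_x(r'_x\otimes r_x)=P.$$

Let $A^x$ be the infinite tensor product of copies of $N$ along the projections $r_x,r'_x,r_x,r'_x,\dots$. Define $\beta_x$ as the composite
$$A\xrightarrow{\ \varphi_x\otimes\varphi_x\otimes\cdots\ }A^x\xrightarrow{\ \mathrm{id}_N\otimes\psi_x\otimes\psi_x\otimes\cdots\ }A .$$
The first arrow is an isomorphism of the inductive systems of even tensor powers of $N$. The second is an isomorphism of the systems of odd tensor powers. So $\beta_x\in\operatorname{Aut}(A)$. For $a\in N^{\otimes2j}$,
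$$\beta_x(a\otimes q)=(\mathrm{id}_N\otimes\psi_x^{\otimes j})\big(\varphi_x^{\otimes j}(a)\otimes r_x\big)\otimes q .$$
The elements $a\otimes q$ are dense in $A$, so $x\mapsto\beta_x$ is continuous and equivariant. Taking $a=P$ gives $\beta(q)=r\otimes q$. Thus $\kappa(\beta)$ is the given unit. ∎

## 4. From the semiring to the ring

Now let $V$ be projectively faithful, of dimension $d$. Then $|\chi_V(g)|<d$ for $g\neq1$. Hence the multiplicity of an irreducible character $\chi$ in $V^{\otimes l}$ satisfies
$$\frac1{|G|}\sum_g\chi_V(g)^l\,\overline{\chi(g)}=\frac{d^l}{|G|}\big(\chi(1)+o(1)\big)\longrightarrow\infty\qquad(l\to\infty).$$
Write $a\preceq b$ if $a+c=b$ for some $c\in\mathsf S(X)$. The estimate has two consequences.

**(a)** *Every $s\in\mathsf S(X)$ satisfies $s\preceq m$ for some $m\in\mathbb N$.* Indeed, by (V), $s\preceq[W]/v^l$ for some representation $W$, and $l$ may be taken as large as we like. Once $V^{\otimes l}$ contains every irreducible, $W$ embeds in a multiple of it.

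**(b)** *For every $n_0$, there is a finite sum $1=\sum n_is_i$ with $s_i\in\mathsf S(X)$ and integers $n_i\ge n_0$.* Indeed, decompose $V^{\otimes l}$ into irreducibles for large $l$, and divide by $v^l$.

**Lemma 3.**

1. *If $a\in\mathsf S(X)$ has image $1$ in $\mathsf K(X)$, then $a=1$.*
2. *If $z\in\mathsf K(X)$ and $z^2=0$, then $1+z$ is a positive unit.*

*Proof.* For part 1, we have $a+s=1+s$ for some $s\in\mathsf S(X)$. Write $a=[E]/v^k$. The bundle $E$ has constant rank $d^k>0$, so the identity section spans a trivial summand of $E\otimes E^*$. Hence $1\preceq a\,v^k[E^*]$. By (a), it follows that $s\preceq m$ and $s\preceq ma$ for some $m\geq1$.

Let $n\ge2m$ and $0\le i<n$. Either $i\ge m$ or $n-1-i\ge m$, so $s\preceq ia+(n-1-i)$. Adding $a$ to this element therefore has the same effect as adding $1$:
$$(i+1)a+(n-1-i)=ia+(n-i).$$
Letting $i$ run from $0$ to $n-1$ gives $na=n$. This holds for all $n\ge2m$, so (b) gives $a=\sum s_in_ia=\sum s_in_i=1$.

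For part 2, (a) shows that $m+z$ is positive for all large $m$. Hence so is
$$(m+z)^m=m^m(1+z).$$
Fix such an $m$. The integers $m^m$ and $(m+1)^{m+1}$ are coprime, so every large integer is a nonnegative integer combination of them. Thus $n(1+z)$ is positive for all large $n$. By (b), $1+z=\sum s_in_i(1+z)$ is positive. The same argument applies to its inverse $1-z$. ∎

*Proof of Theorem B(2).* Lemma 3(1) shows that the kernel is trivial. Given a positive unit, lift it and its inverse to $a,a'\in\mathsf S(X)$. Then $aa'=1$ by Lemma 3(1), which proves surjectivity. ∎

## 5. Proof of Theorem A

**Step 1: the effect of $\theta$ on homotopy classes.** Let $m\ge1$. The algebra $A^{\otimes m}$ is the infinite tensor product of copies of $M^{\otimes m}$ along $p^{\otimes m}$. It is thus the algebra of §3 for the representation $V^{\otimes m}$, with $\mathcal H^{\otimes m}\cong\mathcal H$. Inverting $v^m$ is the same as inverting $v$. So (1) and Proposition 2 hold for $A^{\otimes m}$, with the same $\mathsf S(X)$ and $\mathsf K(X)$.

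A projection in the $k$-th stage with range $E$ has class $[E]/v^{km}$. Hence classes of projections are multiplicative under $\otimes$ and unchanged by permuting the $m$ factors.

Since $G$ acts trivially on $\mathcal S$ and $\mathcal C_m$, (K) and (1) give, naturally in $X$,
$$[X,Y(\mathbf m)]_G=\pi_0\hom\big(\mathcal S,\mathcal C_m\otimes C(X,A^{\otimes m})^G\big)\cong\mathsf K(X),\qquad[b_m\otimes r]\mapsto[r].\tag{3}$$

Under (3), the product of $Y$ is multiplication in $\mathsf K(X)$, and every injection $\mathbf m\to\mathbf n$ acts as the identity. Indeed, these operations preserve orthogonal sums in each variable. So it suffices to check the claim on the additive generators $[b_m\otimes r]$, where it follows from the previous paragraph and $[q]=1$. Taking $X=G/H$ gives the usual identification $\pi_0^HKU^D=K_0^H(D)$.

By definition, $\theta(\beta)$ corresponds under (3) to the image of $\kappa(\beta)$. Theorem B therefore says:
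$$\theta_*:[X,\mathcal G(\mathbf m)]_G\to[X,Y(\mathbf m)]_G\quad\text{is the inclusion}\quad\mathsf K(X)^\times_+\subset\mathsf K(X).\tag{4}$$
In particular, $\theta$ lands in $Y_+$, and $\mathcal G(\mathbf m)^H\to Y_+^H(\mathbf m)$ is bijective on $\pi_0$.

**Step 2: spheres.** Let $X=G/H\times S^k$ with $k\ge1$. By (3), the set of free homotopy classes $[S^k,Y_+^H(\mathbf m)]$ consists of those $y\in\mathsf K(X)$ whose restriction $u$ to $G/H\times\{*\}$ is a positive unit.

Pull $u$ back to $X$ and write $y=u(1+z)$. By (V), $z$ lies in $R(H)[v^{-1}]\otimes\widetilde K^0(S^k)$. Products vanish in the reduced K-theory of a suspension, so $z^2=0$. By Lemma 3(2), $y$ is a positive unit. Conversely, positive units restrict to positive units. So (4) shows that
$$[S^k,\mathcal G(\mathbf m)^H]\to[S^k,Y_+^H(\mathbf m)]$$
is bijective.

The space $\mathcal G(\mathbf m)^H$ is a topological group, and $Y(\mathbf m)^H$ is a loop space. In both, $\pi_1$ acts trivially on $\pi_k$ at every base point. So $\pi_k$ is the set of free homotopy classes of maps from $S^k$ into the component of that point. We conclude that
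$$\theta:\mathcal G(\mathbf m)^H\to Y_+^H(\mathbf m)\quad\text{is a weak equivalence for all }m\ge1.\tag{5}$$
By the same observation and Step 1, injections with nonempty source act by weak equivalences on $\mathcal G$, $Y_+$ and $Y^\times$.

**Step 3: spectra.** Let $Z$ be $\mathcal G$, $Y_+$ or $Y^\times$. By Step 1, the monoid $\pi_0\operatorname{hocolim}_{\mathcal I}Z^H$ is $K_0^H(D)^\times_+$ in the first two cases and $K_0^H(D)^\times$ in the third. In each case it is a group. Both parts of (M) now apply and give
$$Z^H(\mathbf 1)\simeq(\Omega^\infty\mathbb EZ)^H,$$
naturally in $Z$ and $G/H$.

For $Z=\mathcal G$, this says that $\operatorname{Aut}(A)$ is weakly $G$-equivalent to $\Omega^\infty aut(A)$. By (5), the map $\mathbb E\theta:aut(A)\to gl_1(KU^D)_+$ is an isomorphism on $\pi_k^H$ for all $k\ge0$. Both spectra are connective, so it is an equivalence.

Finally, $Y_+^H(\mathbf 1)$ is a union of path components of $(Y^\times)^H(\mathbf 1)$. Hence the composite to $gl_1(KU^D)$ is an isomorphism on $\pi_k^H$ for $k>0$, and is the inclusion of the positive units on $\pi_0^H$. ∎

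**Remark (the hypothesis is sharp).** Proposition 2 and (3) hold for every $V\neq0$.

Suppose some $g\neq1$ acts as a scalar. Let $H=\langle g\rangle$, let $\chi$ be a nontrivial one-dimensional character of $H$, and let $L$ be the Hopf bundle. The class $1+\chi(L-1)\in\mathsf K(G/H\times S^2)$ restricts to $1$ at the base point. It is not positive: after multiplication by any power of $v$, it has a nonzero isotypic component of rank zero. So $\theta$ is not surjective on $\pi_2^H$.

If $\dim V=1$, the units of $\mathsf S(G\times S^4)$ are line bundles on $S^4$, hence trivial. Since $\widetilde K^0(S^4)\neq0$, the map $\theta$ is not surjective on $\pi_4$.
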